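\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\nr}{F^{nr}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\trans}{transfer}

\begin{document}
\title{Exact endoscopic transfer on the spaces $FC(\g(F))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $G$ be a simply connected, absolutely quasi-simple group over a $p$-adic field $F$, with $p$ large. Waldspurger decomposed his space $FC(\g(F))$ into subspaces and found the image of each under endoscopic transfer. We determine the transfer map itself, for every such $G$. The transfer of a Lusztig function is zero or a single Lusztig function, and we give the constant exactly. In suitably normalized bases, the matrix of the transfer is a direct sum of character tables of finite abelian groups. In particular we separate the pairs of endoscopic data of type $D_n$ that were left undistinguished.

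\bigskip
{\bf Introduction}
\bigskip

Let $F$ be a finite extension of $\mathbb{Q}_p$ and $G$ a simply connected, absolutely quasi-simple group over $F$, with $p$ large. The cuspidal character sheaves at the vertices of the building give functions on $\g(F)$, which we call Lusztig functions. They form a basis of the space $FC(\g(F))$ of \cite{W1}, and transfer is an isomorphism
$$FC(\g(F))\to\bigoplus_{\bG'\in Endo_{ell}(G)}FC^{st}(\g'(F))^{\Out(\bG')}.$$
In \cite{W2}, Waldspurger determines the stable subspaces $FC^{st}$. His main theorem cuts both sides into subspaces and says which correspond. It does not give the map between them. As he explains, an exact description would require normalizations, values of orbital integrals and values of transfer factors. For the unramified non-split groups of type $D_n$ with $n$ even, the theorem also leaves some pairs of endoscopic data undistinguished.

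We give an exact description, for all $G$, quasi-split or not. The Lusztig functions fall into blocks. A block comes with a finite abelian group $\mathcal A$ and with endoscopic data $\bG'_a$, $a\in\mathcal A$, which are all the $F$-forms of one datum over $\nr$. The block is indexed by the characters $\chi$ of $\mathcal A$. For suitable normalizations,
$$(1)\qquad \trans^{\bG'_a}(\phi_\chi)=\chi(a)\,\phi'_a,$$
where $\phi'_a$ is a stable Lusztig function on $\g'_a(F)$, and the other transfers of $\phi_\chi$ vanish. For arbitrary normalizations, we express the constant through one explicit pair of matching elements $(Y,X)$. If the sheaf has rank one, the constant is simply
$$(2)\qquad \Delta(Y,X)\,f(X)/f'(Y),$$
where $f$ and $f'$ are the characteristic functions. We then evaluate the constant for all quasi-split groups and for the usual forms of the classical groups. For example, the cuspidal sheaf on $E_6(a_3)$ transfers to the one on $G_2(a_1)$ with constant $\sgn(-3)$. In the unresolved case of type $D_n$, the two data correspond to the sum and the difference of two Lusztig functions, and we say which is which.

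For the sheaves of spin groups that do not descend to $SO$, the evaluation is relative to a base point that we specify. On inner forms we leave their constant in the general form of 2.1. We keep the hypothesis on $p$ made in \cite{W2}.

Some exact formulas were known. Those for unramified classical groups are in \cite{W3} (see also \cite{W4}), and the symplectic and orthogonal lines of the table in 5.1 overlap with them. The transfer between the stable spaces of two inner forms is studied in \cite[4.2]{W5}. We use the main results of \cite{W1} and the description of $FC^{st}$ in \cite{W2}, but not the correspondence of subspaces proved there.

The proof has two steps. We attach to each Lusztig function some test elements, at which all its $\kappa$-orbital integrals have absolute value $0$ or $1$. This produces coefficients of absolute value $1$ in its transfers. We then show that these coefficients already exhaust its elliptic norm, so there are no others. Writing $\kappa$-orbital integrals as traces of Frobenius is a method of \cite{GKM}. In classical types, the shape of our test elements is the one found by Spaltenstein for the Kazhdan--Lusztig map (\cite{Sp}; see \cite{C} for the parahoric version), and our lattice argument extends \cite[5.1, 5.2]{W2}. Transfer factors are computed by Kottwitz's theorem \cite{K}.

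Section 1 contains preliminaries. Section 2 states the theorem and reduces it to a proposition on test elements. That proposition is proved in Section 3 for classical groups and in Section 4 for the other groups. Section 5 gives the values of the constants.

\section{Preliminaries}

\subsection{Notation}

We follow \cite{W2}. We assume $p\geq\max(2h(G)+1,rg(G)+2)$, where $h(G)$ is the Coxeter number. The residue field is $\Fq$, its quadratic character is $\sgn$, the inertia group is $I$ and the Frobenius is $Fr$. We write $gX$ for the adjoint action and $K_s$ for the parahoric subgroup at a vertex $s$.

On every reductive group, measures are fixed by $\mes(K_s^+)=\mes(\kk_s^+)=|\g_s(\Fq)|^{-1/2}$. The orbital integrals $I^G(X,f)$ and $S^G(X,f)$ include the factor $|D(X)|^{1/2}$, where $D(X)$ is the product of the roots at $X$. Transfer factors $\Delta$ have absolute value $1$. With these measures, stable orbital integrals can be computed in $G_{SC}$.

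\subsection{Lusztig functions}

A \emph{cuspidal datum} is a triple $c=(s,\mathcal O,\mathcal E)$, taken up to $G(\nr)$-conjugacy. Here $s$ is a vertex of the building over $\nr$, $\mathcal O$ is a nilpotent orbit of $\g_s$, and $\mathcal E$ is an irreducible cuspidal $G_s$-equivariant local system on $\mathcal O$. For $N\in\mathcal O$, let $\epsilon$ be the representation of $\pi_0(Z_{G_s}(N))$ on $\mathcal E_N$, and put $n_c=\dim Z_{G_s}(N)$.

We call $c$ \emph{rational} if $Fr$ fixes it. We then choose a Frobenius structure on $\mathcal E$ that has finite order on the stalks at rational points. Its trace, inflated to $\kk_s$ and extended by zero, is a function $f_c$ on $\g(F)$. Put
$$\phi_c=q^{n_c/2}\mes(K_s)^{-1}f_c .$$
The $\phi_c$ form a basis of $FC(\g(F))$, by \cite[1.5]{W2}.

\begin{lem}This basis is orthonormal for the elliptic product.\end{lem}

Proof. Since $f_c$ is a cusp form, the distribution
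$$\Theta(\varphi)=\int_{G(F)}\int_{\g(F)}\bar f_c(g^{-1}X)\varphi(X)\,dX\,dg$$
is defined. Its Fourier transform is supported on the conjugates of $\kk_s$, so $\Theta$ is a locally integrable function \cite{HC}. At an elliptic $X$ its value is $\int\bar f_c(g^{-1}X)dg$. The non-elliptic orbital integrals of $f_{c_1}$ vanish, so Weyl's formula gives $\Theta(f_{c_1})=(f_c,f_{c_1})_{ell}$.

If $gs\neq s_1$, the image of $\kk_{s_1}^+\cap\kk_{gs}$ in $\g_{gs}$ is the nilradical of a proper parabolic subalgebra, and the inner integral vanishes. So we may assume $s=s_1$, and
$$\Theta(f_{c_1})=\mes(K_s)\mes(\kk_s^+)\sum_N\bar f_c(N)f_{c_1}(N).$$
The group $Z_{G_s}(N)^0$ is unipotent. Hence the sum is $|G_s(\Fq)|q^{-n_c}$ if $c=c_1$, and $0$ otherwise. $\square$

\subsection{The list of cuspidal data}

This list is Lusztig's \cite{L}; see \cite[Sections 2, 4, 6, 8]{W2}.

Call $G$ \emph{classical} if over $\nr$ it is $Sp(V)$, $Spin(V)$ or a ramified $SU(V)$. Then $V$ is a space over $L=\nr$, or over the quadratic extension $L$ of $\nr$. Fix a uniformizer $\pi$ of $L$, with $\pi\in F$ in the first case and $\pi^2\in F$ in the second. The form $\langle\,,\rangle$ is linear in its second variable. A vertex is given by a lattice $\Lambda$ with $\pi\Lambda^*\subset\Lambda\subset\Lambda^*$. The spaces
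$$V'=\Lambda/\pi\Lambda^*,\qquad V''=\Lambda^*/\Lambda$$
carry the reductions of $\langle\,,\rangle$ and $\pi\langle\,,\rangle$. Each is orthogonal or symplectic; in the unitary case there is one of each kind. Let $\lambda_1>\dots>\lambda_k$ and $\mu_1>\dots>\mu_h$ be the Jordan types of $\mathcal O$ on $V'$ and $V''$. Multiplying the form by $\pi$ exchanges the two spaces, so we assume $k\geq h$. There are two kinds of data.

\emph{Ordinary data.} Each partition has difference $2$ and ends in $1$ (orthogonal space) or $2$ (symplectic space). The representation $\epsilon$ comes from the character that takes the value $(-1)^{\lceil b/2\rceil}$ on the element $-1$ of a Jordan block of size $b$.

\emph{Spin data}, for $Spin(V)$. Each partition has difference $4$ and ends in $1$ or $3$. The representation $\epsilon$ is non-trivial on the kernel of $Spin(V)\to SO(V)$. It is the tensor product of spin representations of two finite Clifford groups, of dimensions $2^{\lfloor(k-1)/2\rfloor}$ and $2^{\lfloor(h-1)/2\rfloor}$; the second is absent if $h=0$. Its character vanishes on the elements that do not act by a scalar on $V'$.

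For the groups of types $A_{n-1}$, $E_6$, $E_7$ that split over $\nr$, the data are listed in the first three columns below. All have rank one. The last two columns are explained in Section 4.
$$\begin{array}{ccc|cl}
G&G_s&\mathcal O&m&\text{endoscopic group and its datum}\\ \hline
A_{n-1}&A_{n-1}&\text{regular}&n&\text{a torus}\\
E_6&A_2^3&\text{regular}&12&\text{principal}\\
E_6&A_1A_5&\text{regular}&12&{}^3D_4,\ \text{regular orbit of }A_1A_1\\
E_6&E_6&E_6(a_3)&6&{}^3D_4,\ G_2(a_1)\\
E_7&A_3^2A_1&\text{regular}&18&\text{principal}\\
E_7&A_2A_5&\text{regular}&18&{}^2E_6,\ \text{regular orbit of }A_2A_2\\
E_7&E_7&E_7(a_5)&6&{}^2E_6,\ F_4(a_3)
\end{array}$$
The centre $Z(G)$ acts trivially on $\epsilon$ in the two lines marked ``principal'', and faithfully in the others. The last column contains all the data of the ramified groups ${}^3D_4$ and ${}^2E_6$. There are two on $A_2A_2$ and one on each of the other orbits.

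The following data are said to be \emph{of stable type}:
\begin{itemize}
\item the ordinary data with $k=h$, or with $k=h+1$ and $V'$ orthogonal;
\item the data in the two lines marked ``principal'';
\item all data of the groups of type ${}^3D_4$, ${}^2E_6$, $E_8$, $F_4$, $G_2$ over $\nr$.
\end{itemize}

\subsection{Endoscopic data}

Suppose $Z(G')^0$ is anisotropic over $\nr$. For a rational datum $c'$ of $G'_{SC}$, we extend $f_{c'}$ and $\phi_{c'}$ to $\g'(F)$ by tensoring with the characteristic function of the topologically nilpotent elements of the centre. We use three known results.

(1) (\cite{W1}) The space $FC(\g(F))$ is the direct sum of the subspaces $FC(\g(F),\bG')$, and transfer maps $FC(\g(F),\bG')$ isomorphically onto $FC^{st}(\g'(F))^{\Out(\bG')}$.

(2) (\cite[3.1(4), 1.10]{W2}) For $G'$ quasi-split and as above, the $\phi_{c'}$ with $c'$ rational of stable type form a basis of $FC^{st}(\g'(F))$.

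(3) (\cite{K}) Let $G$ be quasi-split, let $e$ be the sum of the simple root vectors of an $F$-pinning, and let $\mathfrak b^-$ be the opposite Borel subalgebra. There is a transfer factor $\Delta_e$ with $\Delta_e(Y,X)=1$ whenever $X\in e+\mathfrak b^-(F)$ matches $Y$.

We also need the stabilization of the elliptic product \cite[I.4.17]{MW}, in the following form. For cuspidal $f$,
$$(4)\qquad (f,f)_{ell}=\sum_{\bG'\in Endo_{ell}(G)}|\Out(\bG')|^{-1}\,\|\trans^{\bG'}(f)\|^2,$$
where $\|\cdot\|$ is a hermitian norm for which the basis in (2) is orthonormal.

Let us check the constants. Apply Fourier inversion on $H^1(F,T)$ in each elliptic stable class. Pairs (stable class, $\kappa$) correspond to pairs $(\bG',Y)$, with the $G$-regular stable class $Y$ taken modulo the free action of $\Out(\bG')$. This gives (4), where $\|f'\|^2$ is the integral of $|S^{G'}(Y,f')|^2$ over elliptic stable classes, with weight $\mes(T(F))/|H^1(F,T)|$. By the Kottwitz homomorphism and Tate--Nakayama duality, this weight is
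$$q^{-\dim U/2}\,|\det(q-Fr\mid U)|\,/\,|\det(1-Fr\mid U)|,\qquad U=X_*(T)_I\otimes\mathbb Q.$$
It does not change under isogeny, or on removing a central torus anisotropic over $\nr$. So on the space in (2) the norm is the elliptic norm of $G'_{SC}$, and Lemma 1.2 applies.

Endoscopic data over $\nr$ are defined with $I$ in place of the Weil group. A maximal torus $T$ over $\nr$ and a character $\kappa$ of $X_*(T)_I$ determine one. Let $\bH$ be an elliptic datum over $\nr$ whose class is fixed by $Fr$. Let $\hat s$ be a lift to $\hat G_{SC}$ of its semisimple element, and put $O=\Out(\bH)$. The centralizer of $\hat s$ is connected, so $x\mapsto x\hat sx^{-1}\hat s^{-1}$ embeds $O$ in $Z(\hat G_{SC})^I$. The elements of ${}^LG$ above a Frobenius element that normalize $\bH$ form, modulo $\hat H$, a torsor under $O$. Each gives a datum over $F$ that restricts to $\bH$. Such a datum is elliptic, and we call it a \emph{form} of $\bH$. Two forms are equivalent when they are conjugate under $O$. Therefore:

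(5) The forms of $\bH$ are a torsor under the group of coinvariants $\mathcal A=O_{Fr}$. Each has $\Out(\bG')=O^{Fr}$, which is of order $|\mathcal A|$.

\subsection{Orbital integrals as traces}

Let $X\in\g(\nr)$ be regular semisimple, with centralizer $T$ tame and anisotropic over $\nr$. Then $T(\nr)=\Pi\times T(\nr)_{0+}$, with $\Pi\simeq X_*(T)_I$ finite. Let $\mathcal F(X,c)$ be the set of $g\in G(\nr)/K_{s,\nr}$ such that $g^{-1}X$ lies in $\kk_{s,\nr}$ and reduces into $\mathcal O$. The group $\Pi$ acts on
$$H=H(X,c)=\bigoplus_{g\in\mathcal F(X,c)}\mathcal E_{\overline{g^{-1}X}}.$$
Let $H_\kappa$ be the subspace on which $\Pi$ acts by $\kappa^{-1}$.

Suppose $X$ and $c$ are rational. For $t\in\Pi$, choose $g\in G(\nr)$ with $g^{-1}Fr(g)=t$ and put $X_t=gX$. As $t$ runs over $\Pi_{Fr}=H^1(F,T)$, the $X_t$ represent the classes in the stable class of $X$. If $Y$ matches $X$, there is a character $\kappa$ of $\Pi$ with $\Delta(Y,X_t)=\kappa(t)\Delta(Y,X)$. We fix conventions so that $(T,\kappa)$ determines the restriction of $\bG'$ to $\nr$.

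\begin{lem}Suppose $\mathcal F(X,c)$ is finite and $\val_FD(X)=n_c$. Then
$$S^{G'}(Y,\trans^{\bG'}(\phi_c))=\Delta(Y,X)\tr(Fr\mid H_\kappa).$$\end{lem}

Proof. We have $\mes(T(F))=|\Pi^{Fr}|=|\Pi_{Fr}|$. Translation by $g$ identifies $H(X,c)$ with $H(X_t,c)$, and $tFr$ with $Fr$. By Lang's theorem,
$$I^G(X_t,\phi_c)=|\Pi_{Fr}|^{-1}\sum_{y\in G(F)/K_s}f_c(y^{-1}X_t)=|\Pi_{Fr}|^{-1}\tr(tFr\mid H).$$
Multiply by $\Delta(Y,X_t)$ and sum over $t\in\Pi_{Fr}$. The result is $\Delta(Y,X)$ times the trace of $|\Pi|^{-1}\sum_{t\in\Pi}\kappa(t)\,tFr$. $\square$

\section{Presentation of the results}

\subsection{The results}

If $G$ is trialitarian, or of type ${}^2E_6$, $E_8$, $F_4$ or $G_2$ over $\nr$, then it is quasi-split and all its data are of stable type. The transfer is then the identity, by 1.4(2). We leave these groups aside, except as endoscopic groups.

In Sections 3 and 4 we attach explicitly to each cuspidal datum $c$:
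\begin{itemize}
\item a set of \emph{test elements} in $\g(\nr)$;
\item an elliptic endoscopic datum $\bH(c)$ over $\nr$;
\item a cuspidal datum $c'$ of stable type for the simply connected group of $\bH(c)$.
\end{itemize}
Let $\bG'$ be a form of $\bH(c)$. A \emph{test pair} is a pair of matching elements $Y\in\g'(F)$, $X\in\g(F)$ that are test elements for $c'$ and $c$. We write $f_{c'}(Y)$ for the value of $f_{c'}$ at a stable conjugate of $Y$ in its support; this is well defined by 2.2. A \emph{block} is the set of all rational $c$ with given $\bH(c)$ and $c'$, when this set is non-empty.

\begin{thm}Let $c$ be a rational cuspidal datum.

(i) The class of $\bH(c)$ is fixed by $Fr$. If $\bG'\in Endo_{ell}(G)$ is not a form of $\bH(c)$, then $\trans^{\bG'}(\phi_c)=0$.

(ii) If $\bG'$ is a form of $\bH(c)$, then
$$\trans^{\bG'}(\phi_c)=\gamma(\bG',c)\,\phi_{c'},\qquad |\gamma(\bG',c)|=1.$$
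Test pairs exist. For each of them, $H(X,c)_\kappa$ is a line and
$$\gamma(\bG',c)=\Delta(Y,X)\,\tr(Fr\mid H(X,c)_\kappa)\,f_{c'}(Y)^{-1}.$$
If $|f_c(X)|=\dim\epsilon$, the trace equals $f_c(X)/\dim\epsilon$.

(iii) The block $\mathcal B$ of $c$ has $|\mathcal A|$ elements, where $\mathcal A=\Out(\bH(c))_{Fr}$. For each form $\bG'$, the function
$$\Phi_{\mathcal B,\bG'}=|\mathcal A|^{-1}\sum_{c_1\in\mathcal B}\overline{\gamma(\bG',c_1)}\,\phi_{c_1}$$
belongs to $FC(\g(F),\bG')$ and transfers to $\phi_{c'}$. As $\mathcal B$ and $\bG'$ vary, these functions form an orthogonal basis of $FC(\g(F))$.

(iv) Index the forms by $a\in\mathcal A$. After multiplying the functions by scalars of absolute value $1$, one can index $\mathcal B$ by the characters $\chi$ of $\mathcal A$ so that $\gamma(\bG'_a,c_\chi)=\chi(a)$.
\end{thm}

{\bf Remark.} This also determines the transfer for any connected reductive group. Its space $FC$ is zero unless the connected centre is anisotropic over $\nr$. In that case the space is spanned by the $\phi_c$ of $G_{SC}$, extended as in 1.4. Their $\kappa$-orbital integrals are computed in $G_{SC}$, which is a product of Weil restrictions of the groups considered here.

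\subsection{Ingredients of the proof}

\begin{prop}The definition of test elements is compatible with $Fr$, and the following hold.

(A) Let $X$ be a test element for $c$. Its centralizer is tame and anisotropic over $\nr$, and $\val_FD(X)=n_c$. The set $\mathcal F(X,c)$ is one $\Pi$-orbit, and $H(X,c)$ is multiplicity free. If $c$ is of stable type, $H(X,c)$ is the trivial character.

(B) All pairs $(T,\kappa)$ with $X$ a test element and $H(X,c)_\kappa\neq0$ determine the same datum $\bH(c)$.

(C) Let $c$ be rational and let $\bG'$ be a form of $\bH(c)$. Then $c'$ is rational and test pairs exist. For each test pair, $H(X,c)_\kappa\neq0$, and the coefficient of $\phi_{c'}$ in $\trans^{\bG'}(\phi_c)$ is
$$S^{G'}(Y,\trans^{\bG'}(\phi_c))\,/\,S^{G'}(Y,\phi_{c'}).$$\end{prop}

Assertion (A) will also be proved for the data $c'$. We now deduce the theorem.

By (B), the class of $\bH(c)$ is fixed by $Fr$. Let $\bG'$ be a form and $(Y,X)$ a test pair. Apply (A) and Lemma 1.5 to $G'_{SC}$ and its principal datum. Then $\mathcal F(Y,c')$ is one point, and $S^{G'}(Y,\phi_{c'})=f_{c'}(Y)$ is a root of unity. By (A) and (C), $H(X,c)_\kappa$ is a line, on which $Fr$ has finite order. So the coefficient of $\phi_{c'}$ is the number $\gamma(\bG',c)$ in (ii), and it has absolute value $1$.

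Lemma 1.2, 1.4(4) and 1.4(5) now give
$$1=(\phi_c,\phi_c)_{ell}\ \geq\sum_{\bG'\text{ form of }\bH(c)}|\Out(\bG')|^{-1}|\gamma(\bG',c)|^2=1.$$
Equality forces every other component of the transfers of $\phi_c$ to vanish. If $|f_c(X)|=\dim\epsilon$, then $Fr$ is the scalar $f_c(X)/\dim\epsilon$ on $\mathcal E_{\bar X}$. The projection $H_\kappa\to\mathcal E_{\bar X}$ commutes with $Fr$, and it is injective because $\Pi$ is transitive on $\mathcal F(X,c)$. This proves (i) and (ii).

By 1.4(1), some $\Phi\in FC(\g(F),\bG')$ transfers to $\phi_{c'}$. By 1.4(4), $(\phi_{c_1},\Phi)_{ell}$ is $|\mathcal A|^{-1}\overline{\gamma(\bG',c_1)}$ for $c_1\in\mathcal B$, and $0$ otherwise. So $\Phi=\Phi_{\mathcal B,\bG'}$. The same formula gives $(\Phi,\Phi)_{ell}=|\mathcal A|^{-1}$, whence $|\mathcal B|=|\mathcal A|$. It also gives the orthogonality. This proves (iii).

If the quasi-split form of $G$ is not split, then $|\mathcal A|\leq|Z(\hat G_{SC})^{\Gamma_F}|\leq2$, and (iv) follows from orthogonality. Suppose it is split. The group $G_{AD}(F)$ permutes the lines $\mathbb C\phi_{c_1}$ and acts on $\Phi_{\mathcal B,\bG'_a}$ by the character $\xi_a=\xi_{\bG'_a}$. This character corresponds to $\sigma\mapsto\hat s^{-1}\sigma_{G'_a}(\hat s)$ \cite[1.8]{W2}. So $a\mapsto\xi_a/\xi_0$ is an injective homomorphism. The span of a $G_{AD}(F)$-orbit in $\mathcal B$ must therefore contain one of the $\Phi_{\mathcal B,\bG'_a}$. All coefficients of that function are non-zero, so the orbit is the whole of $\mathcal B$. Normalize the functions $\phi_{c'}$ so that $\gamma(\bG'_a,c)=1$ for all $a$. Then $\xi_0(g)^{-1}g\phi_c$ has constants $(\xi_a/\xi_0)(g)$, and these form a character of $\mathcal A$. This proves (iv). $\square$

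\section{The classical groups}

\subsection{Test elements}

Put $\mu_i=0$ for $i>h$ and $\lambda_{k+1}=0$. We define integers $d_1\geq d_2\geq\cdots$.

If $V''$ is symplectic, put $d_i=\lambda_i+\mu_i$ for $i\leq k$, and call all indices \emph{single}.

If $V''$ is orthogonal, the single indices are the $i\leq h$, with $d_i=\lambda_i+\mu_i$. The other indices are grouped in \emph{pairs} $(i,i+1)$, for $i=h+1,h+3,\ldots\leq k$, with
$$d_i=\lambda_i-1,\qquad d_{i+1}=\lambda_{i+1}+1.$$
If $V$ is orthogonal of odd dimension, the last pair is $(k,k+1)$, and the index $k+1$ stands for the kernel of $X$. If moreover $\lambda_k=1$, then $d_k=0$; we keep only the kernel and do not count this as a pair.

Let $1,\ldots,r$ be the indices with $d_i>0$, other than the kernel. These $d_i$ are odd in the unitary case and even otherwise. Put
$$P_i=z^{d_i}+a_i\pi,\qquad Q=P_1\cdots P_r,$$
where the $a_i$ are units of $\nr$, with $a_i\not\equiv a_l$ modulo $\pi$ if $i\ne l$ and $d_i=d_l$. A \emph{test element} is one with characteristic polynomial $Q$, or $zQ$ in the odd orthogonal case. In the unitary case we take it in $\mathfrak u(V)$ and project to $\mathfrak{su}(V)$. This changes neither its roots nor its reductions.

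The spaces $V_i=\ker P_i(X)$ are mutually orthogonal. Each is a line over the field $L(\alpha_i)$, where $P_i(\alpha_i)=0$. So $T$ is tame and anisotropic over $\nr$. A root that involves $V_i$ and $V_l$, with $i\leq l$, has the valuation of $\alpha_i$. Counting roots gives
$$\val_FD(X)=\sum_{i\leq r}(i-\tfrac12)d_i-\delta r,$$
with $\delta=1$ in the even orthogonal case, $\frac12$ in the unitary case and $0$ otherwise. On the other hand,
$$n_c=\sum_i(i-\tfrac12)(\lambda_i+\mu_i)-\tfrac12\#\{\text{odd parts of }\lambda\text{ and }\mu\}.$$
Compare the two sums. Each pair within $\{1,\ldots,r\}$ raises the first by $1$. In the odd orthogonal case, the index $k$ lowers it by $k-\frac12$. In all cases we find $\val_FD(X)=n_c$.

\subsection{Lattices}

The $X$-stable lattices of $V_i$ form a chain, which duality preserves. For a vertex lattice in this chain, $X$ has at most one Jordan block on each reduction. So there is exactly one such lattice $\Lambda_i(b)$ with blocks of sizes $(d_i-b,b)$, for each $b\in[0,d_i]$ that is even ($V''$ symplectic) or odd ($V''$ orthogonal). The same holds for a kernel that belongs to a pair, with $d_i=b=1$ and $a_i=0$. An unpaired kernel has one self-dual lattice. These two statements follow from the valuation of $\det V$.

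For a pair $(i,i+1)$, put $\Lambda_0=\Lambda_i(1)\oplus\Lambda_{i+1}(1)$. The quotient $\Lambda_0^*/\Lambda_0$ is an orthogonal plane. Its two isotropic lines give two $X$-stable self-dual lattices, which we call \emph{glued}.

\begin{lem}The $X$-stable vertex lattices of type $(\lambda,\mu)$ are the orthogonal sums of the $\Lambda_i(\mu_i)$ for single $i$, of one glued lattice for each pair, and of the self-dual lattice of an unpaired kernel.\end{lem}

Proof. First we find the type of a glued lattice. It is generated by $\Lambda_0$ and a vector $w=w_i+w_{i+1}$, where $w_l$ generates $\Lambda_l(1)^*$ over $\mathfrak o_L[X]$. The units $u_l=\pi\langle w_l,w_l\rangle$ satisfy $u_i+u_{i+1}\equiv0$. We have
$$(1)\qquad\langle w,X^{d_i}w\rangle\equiv\begin{cases}(a_{i+1}-a_i)u_i&\text{if }d_i=d_{i+1},\\ -a_iu_i&\text{if }d_i>d_{i+1}.\end{cases}$$
This is a unit. The reduction is killed by $X^{d_i+1}$ and is generated by $w$ and $Xw_{i+1}$. So its type is $(d_i+1,d_{i+1}-1)=(\lambda_i,\lambda_{i+1})$. All the listed lattices thus have type $(\lambda,\mu)$.

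For the converse we use the following fact.

(2) Let $\Lambda$ be an $X$-stable vertex lattice with $X^{d_1-b}=0$ on $V'$ and $X^b=0$ on $V''$. Then $\Lambda_1(b)$ is an orthogonal summand of $\Lambda$.

Indeed $\pi^{-1}X^{d_1}$ preserves $\Lambda$. It is the scalar $-a_1$ on $V_1$, and has no eigenvalue congruent to $-a_1$ on $V_1^\perp$. So $\Lambda\cap V_1$ is a summand. Its two Jordan blocks have total size $d_1$, so their sizes are $d_1-b$ and $b$.

Let $\Lambda$ have type $(\lambda,\mu)$. If the index $1$ is single, apply (2) with $b=\mu_1$ and use induction. If $V$ is only the kernel, there is nothing to prove.

Otherwise $\Lambda$ is self-dual and $(1,2)$ is a pair. The space $\ell=X^{\lambda_1-1}V'$ is an isotropic line. Let $\Lambda^\flat\subset\Lambda$ be the inverse image of $\ell^\perp$. Then $X$ is nilpotent on the orthogonal plane $(\Lambda^\flat)^*/\Lambda^\flat$, hence zero there. So $\Lambda^\flat$ has type $((\lambda_1-2,\lambda_2,\ldots),(1,1))$. Two applications of (2), with $b=1$, split off $\Lambda_1(1)\oplus\Lambda_2(1)$ from $\Lambda^\flat$. What remains is self-dual. Hence $\Lambda$ has a glued lattice as a summand, and we conclude by induction. $\square$

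\subsection{The representation $H(X,c)$}

Let $\Sigma=\{\pm1\}^r$ act by scalars on the $V_i$, and let $\Sigma_0$ be the kernel of the product map. The element $-1$ of $V_i$ has determinant $-1$ in the unitary case. In the orthogonal case its spinor norm has odd valuation. So $\Pi$ is $\Sigma$ for $Sp$, it is $\Sigma_0$ for $SU$, and it is a double cover of $\Sigma_0$ for $Spin$.

The group $\Sigma$ is transitive on the lattices of Lemma 3.2. The stabilizer is defined by $t_i=t_{i+1}$ for each pair, with $t=1$ on the kernel. It acts by $t_i$ on the Jordan blocks $\lambda_i$ and $\mu_i$.

Lattices with given $\dim V''$ form one $G(\nr)$-orbit, unless $V''$ is orthogonal and $h=0$. In that case they form two orbits, which $\Sigma\setminus\Sigma_0$ exchanges. If $h>0$, the element $-1$ of $V_1$ lies in the stabilizer and not in $\Sigma_0$. So $\mathcal F(X,c)$ is always one $\Pi$-orbit.

{\bf Ordinary data.} The representation $H$ is induced from a character, so it is multiplicity free. Its characters come from the $(\kappa_i)\in\{\pm1\}^r$ with
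$$\kappa_i=(-1)^{\lceil\lambda_i/2\rceil+\lceil\mu_i/2\rceil}\ \text{ for single }i,\qquad\kappa_i\kappa_{i+1}=-1\ \text{ for pairs}.$$
Call \emph{staircase} the set of positive terms of a progression $d,d-4,d-8,\ldots$; it may be empty.

If $V''$ is symplectic, the $d_i$ form two staircases, distinguished by their residue modulo $4$, and $\kappa_i=(-1)^{\lceil d_i/2\rceil}$. If $V''$ is orthogonal, the values of the $d_i$ form one staircase, those of the pairs occur twice, and $\kappa$ is constant on the single indices. In both cases:

(1) The characters of $H$ are those for which each of the sets $\{\kappa_i=1\}$ and $\{\kappa_i=-1\}$ indexes a staircase. For $Sp$ we require that the multiples of $4$ have $\kappa_i=1$.

For a datum of stable type there are no pairs, and $\kappa$ is trivial on $\Pi$.

{\bf Spin data.} Put $Z=Z(G)(\nr)$. It has order $4$ if $k$ and $h$ are even, and order $2$ otherwise. It acts on $H$ by a character $\omega$. An element of $\Pi\setminus Z$ either fixes no lattice or is not scalar on $V'$. Its trace on $H$ is therefore zero. Next, $\dim H=2^\nu$ with
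$$\nu=\#\{\text{pairs}\}+\lfloor(k-1)/2\rfloor+\lfloor(h-1)/2\rfloor.$$
For $h=0$ the last term is $-1$, which accounts for the two orbits. This gives $\nu=r-2$ if $k$ and $h$ are even, and $\nu=r-1$ otherwise. As $|\Pi|=2^r$, we obtain
$$(2)\qquad H=\mathrm{Ind}_Z^\Pi\,\omega .$$
This is multiplicity free, and (A) is proved.

\subsection{The endoscopic data}

Let $c$ be ordinary. The semisimple element attached to $\kappa$ has eigenvalue $\kappa_i$ on the part of the dual space that corresponds to $V_i$. By 3.3(1), its eigenvalue multiplicities do not depend on $\kappa$. Neither does the outer action of inertia on the two factors of its centralizer. This proves (B). Up to centre, the endoscopic group is a product $G_+\times G_-$ of the form $Sp\times SO$, $SO\times SO$ or $U\times U$, with one factor for each staircase. By 3.1, the staircases are exactly the sequences $(d_i)$ of the data of stable type on such factors. This defines $c'$. The staircases $(2)$ and $(1)$ belong to the tori $SO(2)$ and $U(1)$.

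Let $c$ be a spin datum. Lift $\kappa$ to $SO_{2n}(\mathbb C)$ or $Sp_{2n}(\mathbb C)$. The lift is a function $\tilde\kappa$ on the roots of $Q$, with $\tilde\kappa(-\alpha)=\tilde\kappa(\alpha)^{-1}$. The character $\kappa$ does not come from the torus of $SO(V)$. So a generator $\tau$ of tame inertia satisfies $\tilde\kappa(\tau\alpha)=-\tilde\kappa(\alpha)$. Since $\tau^{d_i/2}\alpha_i=-\alpha_i$, we get $\tilde\kappa(\alpha_i)^2=(-1)^{d_i/2}$. Let $L'$ be the quadratic extension of $\nr$. Up to isogeny, the endoscopic group is
$$\mathrm{Res}_{L'/\nr}SO\ \times\ U_{L'/\nr},$$
where the first factor carries the indices with $4\mid d_i$.

This determines the datum up to an outer automorphism in type $D$. If $|Z|=2$, inertia realizes that automorphism, so there is only one datum. If $|Z|=4$, the two candidates are distinguished by $\kappa|_Z$. Thus the characters in 3.3(2) all give the same datum, and (B) holds.

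Continue the formula $d_i=\lambda_i+(-1)^{i-h}$ to all $i>h$, with $\lambda_{i+1}=\lambda_i-4$. This gives two progressions of difference $8$. The single $d_i$ extend one of them upwards. So $d_1,\ldots,d_r$ are the positive terms of two such progressions. One consists of numbers $\equiv2$ modulo $4$. The other consists of numbers $\equiv0$ modulo $8$ if $\dim V$ is odd, and $\equiv4$ modulo $8$ if $\dim V$ is even. After division by $2$, they are the staircases of data of stable type on the two factors. This defines $c'$.

We prove (C). Up to centre, a form $G'$ is a product of Weil restrictions of quasi-split classical groups. Each has only one datum of stable type. So $c'$ is rational and $FC^{st}(\g'(F))$ is the line through $\phi_{c'}$. This gives the assertion on the coefficient.

Choose on each factor a test element with rational coefficients. The only constraint is that, on an even orthogonal factor, the product of the coefficients lies in a given square class.

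In the ordinary case, equal degrees must have incongruent coefficients. This can be arranged because $q\geq5$. If $Fr$ exchanges the two factors, take coefficients whose residues lie in $\mathbb F_{q^2}\setminus\Fq$. In the spin case, a factor $z^d+b\pi'$ over $L'$ gives the factor $z^{2d}-b^2\pi'^2$ of $Q$, and all the degrees are distinct.

The resulting $Y$ is elliptic, so it matches some $X\in\g(F)$, and $X$ is a test element. For any test pair, $H_\kappa\neq0$ by 3.3(1) or 3.3(2). This proves the proposition for classical groups. $\square$

\section{Unramified type $A_{n-1}$ and types $E_6$, $E_7$}

\subsection{Test elements}

Let $c$ be a datum of the table in 1.3, including those of the last column. A \emph{test element} is one at which every root has valuation $1/m$. Inertia acts on its torus through a regular element of order $m$, and these form one conjugacy class \cite{S}. So all these tori are conjugate over $\nr$. The characteristic polynomial of that element is $(z^n-1)/(z-1)$ in type $A$. Otherwise it is one of the products of cyclotomic polynomials
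$$E_6:\Phi_3\Phi_{12},\ \Phi_3\Phi_6^2;\quad E_7:\Phi_2\Phi_{18},\ \Phi_2\Phi_6^3;\quad{}^3D_4:\Phi_{12},\ \Phi_6^2;\quad{}^2E_6:\Phi_{18},\ \Phi_6^3.$$
Evaluating at $1$ shows that $T$ is anisotropic and $\Pi=Z(G)(\nr)$.

Let $x$ be the point with Kac coordinate $1$ at the node of $s$ and at the nodes of weight $2$ for $\mathcal O$, and $0$ elsewhere. Let $M=G_x$. By \cite[8.2]{W2} (the case of type $A$ is clear), $\kk_{x,1/m}$ is the inverse image in $\kk_s$ of the nilradical of the Jacobson--Morozov parabolic of $\mathcal O$. The coordinates of $x$ are invariant under the symmetries of the diagram. By the tables in \cite[Section 8]{RLYG}, $x$ is conjugate to $x_0+\check\rho/m$, where $x_0$ is the vertex of a pinning. Also $n_c=\dim M$, which is the number of roots divided by $m$. So $\val_FD(X)=n_c$.

A test element is $G(\nr)$-conjugate to a point of the Kostant section, and that point lies in $\kk_{x_0+\check\rho/m,1/m}$. So we may assume $X\in\kk_{x,1/m}$. No other point $y$ has $X\in\kk_{y,1/m}$. Indeed, by \cite[8.1]{W2}, $y$ lies in the apartment of $T$ over a splitting field, and inertia fixes only one point there. Hence $\mathcal F(X,c)$ has at most one element. We show that it has one.

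The quotient $\mathsf V=\kk_{x,1/m}/\kk_{x,1/m+}$ is the part of degree $1$ of a $\mathbb Z/m$-graded simple Lie algebra, in which the image $\bar X$ is regular semisimple. We have $\mathsf V=\g_{s,2}\oplus\mathsf V_s$, where $\mathsf V_s$ is the summand of the node of $s$. Write $\bar X=N+v$. The centre of $M$ has no zero weight on $[\g_{s,-2},\mathsf V_s]\subset\mathfrak m$, so this bracket is zero. An element of $\g_{s,-2}$ that commutes with $N$ therefore commutes with $\bar X$. It is nilpotent, so it is zero. By duality $[\mathfrak m,N]=\g_{s,2}$, and $X$ reduces into $\mathcal O$.

So $H(X,c)$ is the central character of $\epsilon$. This proves (A) and (B).

Let $\mathfrak c$ be the affine space whose coordinates are the leading terms of the basic invariants that do not vanish on $\mathsf V$. The reduction $\mathsf S\subset\mathsf V$ of the Kostant section maps isomorphically onto $\mathfrak c$.

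If $\mathcal O$ is regular, $\mathsf V$ has one coordinate $x_i$ for each node. Then $\mathfrak c$ is a line, with coordinate $a=\prod x_i^{n_i}$, where the $n_i$ are the marks and $n_0=1$. If $m=6$, the coordinates of $\mathfrak c$ have degrees $(6,12)$ for $E_6$, $(6,12,18)$ for $E_7$, $(4,6)$ for ${}^3D_4$ and $(6,9,12)$ for ${}^2E_6$.

\subsection{The endoscopic data}

Suppose the central character is trivial. Then $\bH(c)$ is principal and $c'=c$. The two data come from the faithful characters of $Z(G_s)/Z(G)$, which is cyclic of order $n_s=3$ or $4$. On test elements, their local systems are the inverse images under $a$ of the two Kummer sheaves of order $n_s$. So on any inner form, $f_c$ is a multiple of $\chi(a)$, with $\chi$ of order $n_s$. Since $a(X)=a(Y)$, assertion (C) follows from Lemma 1.5 and the linear independence of characters.

Suppose now that the central character is faithful. The group $\hat\Omega$ of \cite[1.9]{W2} is cyclic of order $|Z(G)|$. Each generator gives a datum over $\nr$: tame inertia acts through that generator, and the deleted orbit is the set of special nodes. These data are inequivalent, and their groups are those of the last column of the table.

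Take a test element of such a group, with the same $m$; for the torus, take an element of depth $1/m$. Inertia acts on its torus through an element of the Weyl group of $G$. The eigenspace of this element for a primitive $m$-th root of unity has dimension $\dim\mathfrak c'=\dim\mathfrak c$, which is the largest possible. Such eigenspaces are conjugate \cite[Theorem 3.4]{S}, so this one contains $G$-regular vectors. Hence the leading term of the discriminant of $G$ is a non-zero polynomial on $\mathfrak c'$. It is a monomial, or it has degree at most $21<q$. On every form it is therefore non-zero at some rational point, and the Kostant section of $G'$ gives a pair of matching test elements.

The character $\kappa$ of such a pair has order $|Z(G)|$, and it determines the datum. There are as many generators of $\hat\Omega$ as faithful characters of $Z(G)$. So data and faithful characters correspond bijectively. This identifies $\bH(c)$ and shows that $H_\kappa\ne0$ for all these pairs.

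It remains to isolate the coefficient. A test element with $m>6$ is too shallow to meet the support of a function with $m=6$. Evaluating at such elements thus isolates the terms of $\trans^{\bG'}(\phi_c)$ with regular orbit. There is only one such term, except for ${}^2E_6$. There, the two functions are multiples of $\chi'(a(Y))$, for the two cubic characters $\chi'$, so they are independent on test elements.

If $c$ has $m=6$, these terms all vanish. Only the datum $c'$ with $m=6$ is left, and (C) follows.

The last case is $G_s$ of type $A_2A_5$ in $E_7$. Since $s$ is rational, $G$ is split. On $\mathsf S$ we have $x_i=1$ for $i\neq0$. The node $0$ is an end of $A_2$ or of $A_5$, so $f_c$ is a multiple of $\chi(a)$ on $\mathsf S$, with $\chi$ of order $3$ or $6$. By homogeneity, $a(X)$ is a constant times $a(Y)^2$. By 1.4(3) and Lemma 1.5, only the term with $\chi'=\chi^2$ survives. We take it as $c'$. This completes the proof of the proposition and of the theorem. $\square$

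\section{Values of the constants}

\subsection{Classical groups, ordinary data}

Let $V$ be defined over $E$, where $E=F$, or $E=F(\pi)$ in the unitary case. Let $c$ be ordinary, and assume that $G_+$ and $G_-$ are defined over $F$. Then we take $a_i\in\mathfrak o_F^\times$. Let $I_-$ be the set of indices of $G_-$, and $j=|I_-|$. If $V''$ is symplectic, $I_-$ consists of the $i$ with $\lceil d_i/2\rceil$ odd. If $V''$ is orthogonal, it consists of one index from each pair.

A Jordan block of size $b$ with generator $v$ has the invariant $\eta_b=\langle v,N^{b-1}v\rangle\in\Fq^\times/\Fq^{\times2}$. We normalize the functions by
$$f_c(N)=\prod_{\text{blocks of }V',V''}\sgn(\eta_b)^{\lceil b/2\rceil},\qquad f_{c'}(Y)=\prod_i\sgn(a_i)^{\lfloor(d_i+1)/4\rfloor}.$$
The computation below, together with the theorem, shows that $f_{c'}$ can be normalized in this way. Let $D'$, $D''$ be the determinants of $V'$, $V''$, when these are orthogonal. Each is the product of the corresponding $\eta_b$.

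Put $\varepsilon=1$ in the odd orthogonal case, $-1$ in the even orthogonal case and $0$ otherwise. Let $P$ be the characteristic polynomial of $X$. For $\upsilon\in E^\times$ as in the table below, give $E[z]/P$ the form
$$(1)\qquad \langle v,v_1\rangle=\upsilon\sum\mathrm{Res}\,\frac{\bar v(-z)\,v_1(z)}{z^\varepsilon Q(z)}.$$
The filtration by degree defines a Borel subgroup, and multiplication by $z$ lies in a set $e+\mathfrak b^-$. We call this space the \emph{Kostant model}. The space $V$ is a pure inner twist of it.

Write the form on $V_i\simeq E(\alpha_i)$ as $\tr_{E(\alpha_i)/E}(\beta_i\bar vv_1)$, where $\bar\alpha_i=-\alpha_i$. Let $\sgn_i$ be the quadratic character of the extension $E(\alpha_i)/F(\alpha_i^2)$. By 1.4(3), comparison with the model gives a transfer factor (compare \cite[Chapter X]{W3})
$$\Delta_\upsilon(Y,X)=\prod_{i\in I_-}\sgn_i(C_i),\qquad C_i=\upsilon^{-1}\beta_i\alpha_i^\varepsilon Q'(\alpha_i).$$

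\begin{prop}For $\Delta=\Delta_\upsilon$, the constant $\gamma(\bG',c)$ is as follows.
$$\begin{array}{ccc|c|c}
V'&V''&k-h&\upsilon&\gamma(\bG',c)\\ \hline
\text{any}&\text{symplectic}&\text{any}&\pi^{k-1}&\sgn(-1)^{\binom j2+(k+h+1)\binom{h+1}2}\\
\text{orthogonal}&\text{orthogonal}&\text{even}&\pi^h&\sgn(D'D'')\\
\text{orthogonal}&\text{orthogonal}&\text{odd}&\det V&\sgn(D')\sgn(D'D'')^j\\
\text{symplectic}&\text{orthogonal}&\text{even}&\pi^h&\sgn(-1)^j\\
\text{symplectic}&\text{orthogonal}&\text{odd}&\pi^h&\sgn(D'')
\end{array}$$\end{prop}

Proof. The transfer does not vanish at $Y$, so we can choose $X$ in the support of $f_c$. We compute $\Delta_\upsilon(Y,X)f_c(X)$. We work modulo norms, using $\sgn_i(\alpha_i^2)=\sgn(-1)$, and we omit the symbol $\sgn$.

Put $m_i=\mu_i$ for single $i$, and $m_i=1$ for paired $i$. Let $w_i$ generate $\Lambda_i(m_i)^*$, and put $u_i=\pi\langle w_i,X^{m_i-1}w_i\rangle$. For single $i$, the invariants of the blocks $\mu_i$ and $\lambda_i$ are $u_i$ and $(-1)^{\mu_i+1}a_iu_i$. Taking $w_i=1$ gives $u_i\equiv d_i\pi\beta_i\alpha_i^{m_i-1}$. Hence
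$$(2)\qquad C_i\equiv-a_iu_i\,\upsilon^{-1}\alpha_i^{\varepsilon-m_i}\prod_{l\neq i}P_l(\alpha_i).$$
The leading term of $P_l(\alpha_i)$ is $a_l\pi$, $(a_l-a_i)\pi$ or $\alpha_i^{d_l}$, according as $d_l$ is greater than, equal to or less than $d_i$.

Let $V''$ be symplectic. Then
$$f_c(X)=\prod_i(-a_i)^{\mu_i/2}\prod_{i\in I_-}(-a_iu_i).$$
For $i\in I_-$ and $l>i$, the quotient $P_l(\alpha_i)/\pi$ is equivalent to $-a_i$ if $l\in I_-$, and to $a_i$ if not. In the product, the $u_i$ cancel, and the exponent of $-1$ is $\binom j2+\sum_{i\notin I_-}\mu_i/2$. The indices $i\leq h$ lie outside $I_-$ exactly when $k+h$ is even. This gives the stated sign. The exponent of $a_l$ is $\mu_l/2+\#\{i\in I_-:i>l\}$, plus $k-l$ if $l\in I_-$. Now $\lceil d_l/2\rceil$ is $k+h+2-2l$ for $l\leq h$, and $k+1-l$ for $l>h$. So this exponent has the parity of $\lfloor(d_l+1)/4\rfloor$, and the first line follows.

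Let $V''$ be orthogonal. Consider a pair, with degree $d$ and coefficients $a_+,a_-$. By 3.2(1), $\eta_{d+1}=(a_+-a_-)u_-$. The other Jordan block is generated by $X(a_-w_++a_+w_-)$, which gives $\eta_{d-1}=a_+a_-\eta_{d+1}$. So the pair contributes $(a_+-a_-)u_-(a_+a_-)^{\lfloor d/2\rfloor}$ to $f_c(X)$.

Multiply by (2), and number the pairs $t=1,\ldots,j$ by increasing degree. The factors $\pi^2$ and $\alpha^{2d'}$ that come from the other pairs contribute $1$ in the orthogonal case. In the unitary case they contribute $(-1)^{j(j-1)}=1$ in total. We obtain
$$(D'')^{k-h}\prod_{i\leq h}a_i^{k+1-i+j}\ \prod_{t=1}^j\Big(\upsilon^{-1}\pi^h(-1)^{(d+\varepsilon-1)/2}(a_+a_-)^{\lfloor d/2\rfloor+t-1}\Big).$$
In the odd orthogonal case this must be multiplied by the invariant $D'D''\prod_ia_i$ of the kernel, and $\upsilon\equiv\pi^hD'D''$. In the even orthogonal case $\prod_ia_i\equiv D'D''$. For the last four lines of the table, $(k-h,d)$ is respectively
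$$(2j,\,4t-2),\qquad(2j+1,\,4t),\qquad(2j,\,4t-1),\qquad(2j-1,\,4t-3).$$
Substituting and dividing by $f_{c'}(Y)$ gives the stated values. $\square$

\subsection{Type $D_n$, $n$ even, unramified and not split}

This is the case left open in \cite[6.11]{W2}. Let $2n=k^2+h^2$ with $k>h>0$; then $k$ and $h$ are even. Fix $V$ and $\pi$. Let $\phi_{k,h}$ and $\phi_{h,k}$ be the Lusztig functions with $\dim V'=k^2$ and $\dim V'=h^2$, normalized as in 5.1. They form a block. The two endoscopic groups are products $G_+\times G_-$, where $G_-$ is the smaller factor, of rank $(k-h)^2/4$. They are distinguished by the discriminant character $\chi_-$ of $G_-$, and the two values of $\chi_-(\pi)$ are opposite.

Multiplying $\upsilon$, or the form, by $y\in F^\times$ multiplies $\Delta_\upsilon$ by $\prod_{i\in I_-}\sgn_i(y)=\chi_-(y)$. Apply the second line of the table to $\phi_{k,h}$. Then apply it to $\phi_{h,k}$, after multiplying the form by $\pi$. The product $D'D''$ is the same in both cases. By (iii) of the theorem:

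(1) The line of this block that belongs to $\bG'$ is spanned by
$$\phi_{k,h}+\chi_-(\pi)\,\phi_{h,k}.$$

\subsection{The other quasi-split classical cases}

In these cases $G_{AD}(F)$ acts non-trivially, and the constant depends on a base point. We identify $V$ with the Kostant model and take $\Delta=\Delta_e$. If $X_0$ is multiplication by $z$, then $\Delta_e(Y,X_0)=1$.

{\bf Ordinary data, with $Fr$ exchanging the two factors.} Here $h=0$, and $a_+,a_-$ are conjugate. Take $\upsilon$ as in the table, and read $\sgn(a_+)\sgn(a_-)$ as $\sgn(a_+a_-)$ in the formula for $f_{c'}$. For the $t$-th pair, let $S$ be the sum of the degrees $d$ of the smaller pairs. Take for $w_\pm$ the components of
$$\pi^{j-t}z^{S+(d+\varepsilon-1)/2}.$$
By 5.1(1), $u_+\equiv-u_-$, so these vectors define a rational glued lattice. Its invariants $\eta_b$ are monomials in the products $a_+a_-$. They are given by the same formulas whether the $a_\pm$ are rational or conjugate. So the table of 5.1 holds for the vertex of this lattice. The other members of the block are its translates under $G_{AD}(F)$.

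{\bf Spin data.} Both factors of $G'$ are attached to one ramified quadratic extension, which we write $F(\sqrt{-\pi})$. Then all the $a_i$ are squares. By \cite[2.4--2.9]{W2}, $f_c$ is supported on the $N$ whose invariants $\eta_b$ are constant on $V'$ and constant on $V''$. There $|f_c|=\dim\epsilon$.

Some $X$ matching $Y$ has such a reduction. Let $u$ be the common invariant on $V'$. By 3.2(1) and 5.1, $u_i\equiv u$ for $i\leq h$, and $u_i\equiv(-1)^{i-h}u$ for $i>h$. Formula 5.1(2) then gives the set $J$ of indices with $\sgn_i(C_i)=-1$. Its cardinality is even, because $X$ and $X_0$ act on the same quadratic space.

Choose a root $\alpha_i$ of $P_i$ for each $i\in J$. Let $t\in\Pi$ be the class of the sum of the corresponding basic cocharacters. The twist $(X_0)_t$ is conjugate to $X$ under $SO(V)(F)$, so it has a $G(F)$-conjugate in the support of $f_c$. (If $h=0$, one may have to change one glued lattice for the other.) Normalize $f_c$ to be positive there. The theorem gives
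$$\gamma(\bG',c)=f_{c'}(Y)^{-1}\prod_{i\in J}\tilde\kappa(\alpha_i).$$

\subsection{Regular orbits in types $A_{n-1}$, $E_6$, $E_7$}

In type $A$, take $s=x_0$, $f_c(e)=1$ and $\Delta=\Delta_e$. Then $\gamma=1$. In the two principal lines, take $f_c=\chi(a)$, $f_{c'}=\chi(a)$ and $\Delta=1$. Then $\gamma=1$ on every inner form.

For the other two lines, put $\delta=3$ for $E_6$ and $\delta=2$ for $E_7$. Let $Y_1$ be the element written $X$ in \cite[8.4]{W2}, or $X(1)$ in \cite[8.10]{W2}. It is built from a Chevalley basis and a uniformizer $\pi$ with $\pi^\delta=\varpi\in F$, and all its coordinates $x_i$ equal $1$.

\begin{lem}The element $Y_1$ matches $X_1=e+\varpi E_0$, where $E_0$ is one of the two Chevalley generators of the lowest root space. Hence $\gamma=1$ for $\Delta=\Delta_e$ and $f_c(X_1)=f_{c'}(Y_1)=1$.\end{lem}

Proof. Matching elements satisfy $a(X)=\beta\,a(Y)^\delta$, with $\beta$ an absolute constant. It is rational. For $E_7$ everything is defined over $\mathbb Q$. For $E_6$, the element $Y_1$ has characteristic polynomial $z^8+6\pi z^4-3\pi^2$ in one of the three $8$-dimensional representations \cite[8.4]{W2}. So $Y_1^{12}$ has trace $-3240\varpi$ in the $27$-dimensional one.

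We show $|\beta|=1$ by working over $\mathbb C$, with Kostant's normal cyclic elements \cite{Ko}. The element with coordinates $x_i$ commutes with its adjoint when $\sum|x_i|^2\check\alpha_i=0$. It then has the same hermitian norm as its conjugates in the Cartan subalgebra.

For $E_6$ and $E_7$, take $|x_i|^2=n_i$. The squared norm is $12$ or $18$, and $|a|^2=\prod n_i^{n_i}$ is $12^3$ or $2^{14}3^6$. For the twisted groups the values are
$$\begin{array}{c|ccc|cc}
&|x_i|^2&\text{squared norms of the basis}&n_i&\text{squared norm}&|a|^2\\ \hline
{}^3D_4&1,2,3&3,3,1&1,2,1&12&12\\
{}^2E_6&1,2,3,4,2&2,2,2,1,1&1,2,3,2,1&18&2^73^3
\end{array}$$
By 4.2, the elements for $G$ and $G'$ are conjugate into one line. They have the same norm, so $|\beta|=1$. $\square$

For $E_6$, the trace $-3240\varpi$ fixes the sign of $E_0$. For $E_7$, the sign does not matter at the vertex where the node $0$ belongs to $A_2$, since $\chi$ is cubic there.

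\subsection{The orbits $E_6(a_3)$ and $E_7(a_5)$}

Here $G$ is quasi-split, since it has a hyperspecial vertex. Put $n=2$ for $E_6$ and $n=3$ for $E_7$, and take $x=x_0+\check\rho/6$. We have $\mathsf V=\mathsf V_4\oplus\bigoplus_i\mathsf V_i$, where $i$ runs over the special nodes. The space $\mathsf V_4$ is a tensor product of spaces of dimensions $2,n,n$, as studied in \cite{B}. Up to a twist, each $\mathsf V_i$ is dual to an $n$-dimensional factor.

A generic element of $\mathsf V_4$ is uniquely a sum of $n$ decomposable tensors. Let $\sigma$ be the sign of the permutation that $Fr$ induces on them. These tensors decompose each $\mathsf V_i$ into $n$ lines. Let $R_i$ be the irreducible relative invariant on $\mathsf V_4\oplus\mathsf V_i$ that vanishes when one of the $n$ components does. It has bidegree $(n(n-1),n)$.

For a special node $s$, let $R$ be the quotient of the two other $R_i$ in type $E_6$, and the other $R_i$ in type $E_7$. For $s=0$, the weight of $R$ is $\pm3(\omega_1-\omega_6)$ or $2\omega_7$, in terms of fundamental weights. Let $\chi$ be a character of order $|Z(G)|$; for non-split $E_6$ it is a character of the norm-one group of $\mathbb F_{q^2}$. Then $\chi(R)$ is an equivariant function with faithful central character. Since $Z_M(N)/Z(G)=\mathfrak S_n$, each $f_c$ is a multiple of some $\chi(R)$ or $\sigma\chi(R)$.

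On the endoscopic side, the component group is $\mathfrak S_{n+1}$. Frobenius acts on it by an inner automorphism, and we normalize $f_{c'}$ to be the sign of the corresponding permutation.

\begin{prop}There is a unique special node $s$ such that the $R_i$ with $i\neq s$ are non-zero at the reduction of $e$. Normalize $R$ to be $1$ there. For this vertex we may take $f_c=\sigma\chi(R)$. With $\Delta=\Delta_e$, we then have $\gamma=\sgn(-3)$ for $E_6$ and $\gamma=1$ for $E_7$.\end{prop}

Proof. The coordinates of $\mathfrak c$ have degrees $1,\ldots,n$ in each $\mathsf V_s$. The group $\mathfrak S_n$ permutes the $n$ lines of $\mathsf V_s$ and fixes a non-zero linear form. So it acts by the permutation representation. Restriction to $N+\mathsf V_s$ embeds the ring of $\mathfrak c$ in the ring of symmetric polynomials. The degrees agree, so this is an isomorphism. Thus $\mathfrak c$ has the elementary symmetric functions $e_1,\ldots,e_n$ as rational coordinates, and $\sigma=\sgn(\mathrm{disc}_n)$ where the discriminant is non-zero.

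By its degrees, $\prod_iR_i$ is $M$-invariant. On $N+\mathsf V_s$ it is proportional to $e_n$, so the same holds on $\mathsf V$. On $\mathsf S\simeq\mathfrak c$, the function $e_n$ is irreducible. So one $R_s$ is proportional to $e_n$ on $\mathsf S$, and the other $R_i$ are non-zero constants. This proves the first assertion and gives $R=1$ on $\mathsf S$.

For $G'$, the group $\mathfrak S_{n+1}$ acts faithfully on the $n$-dimensional space $\mathsf V'_s$, because $\Pi$ is trivial for $G'_{SC}$. It has independent invariants of degrees $2,\ldots,n+1$, so it acts by the standard representation. Thus $\mathfrak c'$ is the space of polynomials $z^{n+1}+b_2z^{n-1}+\dots+b_{n+1}$, and $f_{c'}(Y)=\sgn(\mathrm{disc}_{n+1})$.

View the $e_i$ as functions on $\mathfrak c'$. Apply (ii) of the theorem on the Kostant section, over all unramified extensions of $F$. The function $f_c$ is then proportional to $\sgn(\mathrm{disc}_{n+1})$, so it is not constant. Hence $f_c$ is a multiple of $\sigma\chi(R)$. By the Lang--Weil estimate, $\mathrm{disc}_n\,\mathrm{disc}_{n+1}$ is a square over $\bar{\mathbb F}_q$. The second factor is irreducible, and both have the same degree on the Cartan subspace, namely $12$ or $36$. Therefore
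$$\mathrm{disc}_n=\beta\,\mathrm{disc}_{n+1},\qquad\gamma=\sgn(\beta),$$
for some $\beta\in\Fq^\times$. The same argument at another special vertex shows that $e_n$ is a $|Z(G)|$-th power over $\bar{\mathbb F}_q$. By homogeneity, $e_2$ is proportional to $b_2^3$ for $E_6$, and $e_3$ is proportional to $b_3^2$ for $E_7$.

For $E_6$, write $e_1=\alpha b_3$ and set $b_2=0$. We get $\alpha^2=-27\beta$, so $\gamma=\sgn(-3)$.

For $E_7$, write $e_1=\alpha b_2$ and set $b_3=0$. We get
$$e_2^2(\alpha^2b_2^2-4e_2)=16\beta\,b_4(b_2^2-4b_4)^2.$$
So $e_2=\beta_1(b_2^2-4b_4)$, with $4\beta_1=\alpha^2$ and $\beta=\beta_1^3$. Hence $\beta$ is a square and $\gamma=1$. $\square$

The theorem now gives the transfer factor on all these test pairs: $\Delta_e(Y,X)=\chi(R(\bar X))^{-1}$ for $X\in\kk_{x,1/6}$.

\end{document}
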